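# Criticality of the intermediate phase of rigidity percolation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass networks that rearrange to avoid stress are thought to form an intermediate phase that is rigid but unstressed. Simulations of equilibrated stress-free networks on the triangular lattice indicate that this phase is critical over its whole width. We prove that a non-critical intermediate phase is impossible in this model. At any mean coordination below four where a macroscopic rigid cluster has non-vanishing probability, the mean size of non-percolating rigid clusters and floppy inclusions, taken together, diverges. Their size distribution has no cutoff, and if it is a power law its exponent is below 3. We also prove that a macroscopic mean response to one bond remains divergent after percolating events are discarded. At the isostatic point this divergence needs no hypothesis. The proofs rest on a sum rule: the absence of stress suppresses long-wavelength fluctuations of coordination, bond exchange sustains them, and in two dimensions only a divergent response reconciles the two. We do not prove that percolation occurs below the isostatic point.

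## I. Introduction

Rigidity percolation describes how a disordered network stiffens as bonds are added. In covalent glasses, the floppy and stressed regimes appear to be separated by a phase that is rigid but free of stress, which Thorpe *et al.* [1] attributed to self-organization. Equilibrium versions of their model were introduced by Barré *et al.* [2] on a Bethe lattice and by Chubynsky, Brière and Mousseau [3] on the triangular lattice. In the latter, all stress-free networks of a given mean coordination $\langle r\rangle$ are equally likely.

Brière, Chubynsky and Mousseau [4] simulated this model on up to 90000 sites. They found power-law cluster sizes, and a response to one bond that grows with the system even when percolation is neither created nor destroyed. They concluded that the whole intermediate phase is critical (see Ref. [5] for a review). Yan and Wyart [6] reproduced the phase and argued that weak non-covalent forces remove it. Analytical work has used graphs without spatial structure, through the cavity method [7] or rigorous combinatorics [8, 9]. To our knowledge, criticality on the lattice has remained a numerical observation, and a large but finite correlation length has not been excluded.

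Here we exclude it, for the model of Refs. [3, 4] itself. First, percolation alone forces a divergent mean size of the non-percolating structures (Theorem 1). Second, a macroscopic response to one bond forces a divergent non-percolating response (Theorem 2). Third, the latter divergence is unconditional at $\langle r\rangle=4$ (Theorem 3).

Several ideas are borrowed. Wyart [10] noted that two is the marginal dimension for coordination fluctuations in isostatic solids, by a surface-to-volume comparison of the Imry–Ma type [11], and these fluctuations are known to be suppressed in jammed packings [12]. Our upper bound on them is a lattice form of the link between Coulomb energy and hyperuniformity [13]. Our lower bound is an inequality of the Bogoliubov type [14], related to the proofs that short-range Gibbs systems are not hyperuniform [15]. What is new is a lower bound that holds under the nonlocal rigidity constraint and involves only non-percolating structures.

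Sections II and III give the background and the model. Section IV treats cluster sizes, and Section V the response and the sum rule. Section VI compares the results with published simulations, and Section VII concludes. Theorem 1 is derived from the sum rule in the Appendix.

## II. The intermediate phase

Let $b(S)$ be the number of bonds inside a set of sites $S$, that is, with both ends in $S$. By Laman's theorem [16], a generic two-dimensional network is stress-free exactly when

$$b(S)\le 2|S|-3\qquad\text{whenever } |S|\ge2 .$$

We call $S$ *isostatic* when equality holds. The maximal isostatic sets are the *rigid clusters*, and each bond lies inside exactly one of them.

A *slot* is an edge of the full lattice, occupied or not. It is *locked* if it lies inside a rigid cluster, and *allowed* otherwise. An empty slot can be filled without creating stress exactly when it is allowed. We use three standard facts [17, 18].

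**(R1)** If two isostatic sets share at least two sites, their union and intersection are isostatic. An isostatic set is connected by its own bonds, and stays connected when any one site is deleted.

**(R2)** Stress-free networks are the independent sets of a matroid, in which the closure of a network is its set of locked slots. In particular, a stress-free network that uses only slots locked in $I$ has no more bonds than $I$.

**(R3)** Choose a first and a second site in an isostatic set. Each bond of the set can be assigned to ("covered by") one of its ends so that the first site covers no bond, the second covers one, and every other site covers two. This is the covering used in the pebble game.

The intermediate phase is the range of $\langle r\rangle<4$ in which a percolating rigid cluster has non-vanishing probability. Numerically it starts at $\langle r\rangle\approx3.945$ [3, 4].

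## III. Methodology

The sites are the $N=L^2$ points of $(\mathbb Z/L\mathbb Z)^2$. The $3N$ slots are the pairs $\{x,x+v\}$ with $v=(1,0),(0,1),(1,1)$, and $x$ is the *base* of the slot. Distances are in the maximum norm, and the distance $|e-f|$ between slots is that between their bases. Let $\Omega_B$ be the set of stress-free networks with $B=N\langle r\rangle/2$ bonds, and $\langle\cdot\rangle_B$ the uniform average over it.

Fix $\alpha\in(0,1)$. We allow any nonempty family of *percolating* site sets that is closed under enlargement and whose members have at least $\alpha N$ sites. One may take all sets of that size, or only those that also wrap around the torus in both directions. A network percolates if it has a percolating isostatic set.

For a locked slot $e$, let $K(e)$ be the smallest isostatic set containing its ends, which exists by (R1). If $e$ is empty, filling it stresses precisely the bonds inside $K(e)$. An empty locked slot $e$ and a bond $f$ inside $K(e)$ form an *exchange* $(e,f)$. Equivalently, $e$ is locked in $I$ but allowed in $I-f$. The network $I'=I+e-f$ is then stress-free, has the same rigid clusters as $I$, and has $(f,e)$ as an exchange.

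By (R2), the allowed slots of a network $J$ split into *classes*. Filling any slot of a class locks exactly that class, and the resulting clusters do not depend on which slot was filled. For a bond $f$ of $I$, we write $U(f)$ for its class in $I-f$. This is the set of slots unlocked by removing $f$, namely $f$ itself and every $e$ for which $(e,f)$ is an exchange.

A *thermodynamic limit* is a sequence $L\to\infty$ along which the quantities considered converge at each fixed length $\ell$. They are bounded at fixed $\ell$, so every sequence has such a subsequence. Limits carry the subscript $\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute in Section V, and may depend on $\alpha,\varepsilon,p$ in Theorem 1 and the Appendix.

## IV. Sizes of rigid clusters and floppy inclusions

### A. Definition of domains

The *domains* of a non-percolating network are its rigid clusters. In a percolating network we delete the sites of the percolating cluster, chosen by any fixed rule if there are several. The domains are then the connected pieces of the remaining network, which we call floppy inclusions. Define

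$$\chi(\ell)=\frac1N\Big\langle\sum_{\text{domains }\Delta}\#\{(x,x')\in\Delta^2:\ |x-x'|\le\ell\}\Big\rangle_B .$$

For $\ell\ge L/2$ this is the usual mean cluster size $\sum_s s^2n_s$, where $n_s$ is the number of domains of size $s$ per site. If the domains had a finite characteristic size, $\chi$ would stay bounded.

### B. Divergence of the mean domain size

**Theorem 1.** *Fix $\varepsilon,p>0$. Suppose that $\langle r\rangle\le4-\varepsilon$ and that the network percolates with probability at least $p$.*

*(a) There is an $\ell_0=\ell_0(\alpha,\varepsilon,p)$ such that $\chi(\ell)\ge c(\ln\ell)^{1/9}$ for $\ell_0\le\ell\le L$.*

*(b) In every thermodynamic limit satisfying these hypotheses,*

$$\sum_{j\ge0}\frac1{1+\chi_\infty(2^j)}<\infty,\qquad\text{and hence}\qquad\frac{\chi_\infty(\ell)}{\ln\ell}\to\infty .$$

The last statement follows from the convergence of the sum because $\chi_\infty$ is nondecreasing. Since $L\to\infty$ is taken first, the divergence cannot be attributed to system-spanning events of vanishing probability.

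Let $\Pi(t)$ be the limiting probability that a random site lies in a domain of at least $t$ sites. A site lies in at most six domains, so $\chi_\infty(\ell)\le6\sum_{t\le(2\ell+1)^2}\Pi(t)$. Theorem 1 therefore gives

$$\limsup_{t\to\infty}\;t\,\Pi(t)=\infty .\tag{1}$$

No exponential or stretched-exponential cutoff is possible anywhere in the intermediate phase. If $\Pi(t)\propto t^{2-\tau}$, corresponding to $n_s\propto s^{-\tau}$, then $\tau<3$.

## V. Response to a local perturbation

### A. Global and non-global exchanges

We measure the overall response by

$$\kappa=\frac1{N^2}\Big\langle\sum_{f\in I}|U(f)|\Big\rangle_B\le6 .$$

It stays positive as $L\to\infty$ when removing a random bond unlocks, on average, a finite fraction of the lattice.

An exchange $(e,f)$ is *global* if $K(e)$ percolates and $I-f$ does not. Define

$$\psi(\ell)=\frac1N\big\langle\#\{\text{non-global exchanges with }|e-f|\le\ell\}\big\rangle_B .$$

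Thus $\psi$ counts two kinds of response: bonds stressed by an insertion whose stress does not percolate, and slots unlocked by a removal that leaves the network percolating.

**Theorem 2.** *For all $L$ and $B\ge1$,*

$$\sum_\ell\frac1{1+\psi(4\ell)}\le\frac C{\kappa^4},\tag{2}$$

*where $\ell$ runs over the powers of two with $C/\sqrt\kappa\le\ell\le L/8$.*

Since $\psi$ is nondecreasing, Eq. (2) gives $\psi(\ell)\ge c\kappa^4\ln\ell-C$ for $\ell\le L$. In a thermodynamic limit with $\kappa$ bounded below, it gives $\psi_\infty(\ell)/\ln\ell\to\infty$.

The proof occupies the next three subsections. Throughout, $\ell$ is a power of two with $8\le\ell\le L/8$.

### B. Absence of stress suppresses fluctuations

Order the sites once and for all, and cover the bonds of each rigid cluster as in (R3), using its two earliest sites. Define the charge

$$q(x)=\#\{\text{bonds based at }x\}-\#\{\text{bonds covered by }x\}.$$

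The second term depends only on the decomposition into clusters, so exchanges leave it unchanged. Let $j_v(x)=1$ if the bond $\{x,x+v\}$ is present and covered by $x+v$, and $j_v(x)=0$ otherwise. Then $q$ is the divergence of a bounded current:

$$q(x)=\sum_v\,[\,j_v(x)-j_v(x-v)\,].$$

We smooth it with the tent function $\phi(x)=\theta(x_1)\theta(x_2)$, where $\theta(m)=\max(0,1-|m|/\ell)$, setting

$$Q=\sum_x\phi(x-y)\,q(x).$$

An overbar denotes the average over the center $y$.

For wave vectors $k\in(-\pi,\pi]^2$, the Fourier transforms satisfy $|\hat q(k)|^2\le C|k|^2\sum_v|\hat\jmath_v(k)|^2$ and $\sum_k|\hat\jmath_v(k)|^2\le N^2$. Also,

$$\hat\phi(k)=\prod_{i=1,2}\frac{\sin^2(k_i\ell/2)}{\ell\sin^2(k_i/2)}\le C\ell^2\min\{1,(\ell|k|)^{-2}\}.$$

Parseval's identity then gives

$$\frac{\overline{Q^2}}{\ell^2}\le\frac C{N^2}\sum_{v}\sum_{k\ne0}|\hat\jmath_v(k)|^2\min\{(\ell|k|)^2,(\ell|k|)^{-2}\}.$$

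The minimum has a bounded sum over powers of two, uniformly in $k$. Hence every stress-free network obeys

$$\sum_\ell \ell^{-2}\,\overline{Q^2}\le C.\tag{3}$$

Uncorrelated charges would contribute a constant to each term. Stress-free networks must be more uniform than that.

### C. Bond exchange sustains fluctuations

Let the window $\Lambda$ consist of the $n=3(4\ell+1)^2$ slots based within distance $2\ell$ of $y$. For a slot $e$ based at $x$, put $u_e=\phi(x-y)\in[0,1]$. We write $\sum_\Lambda$ for the sum over exchanges with both slots in $\Lambda$, and define

$$D(I)=\sum\nolimits_\Lambda(u_f-u_e).$$

The map $(I,e,f)\mapsto(I',f,e)$ is an involution, and all networks have the same weight. So for any function $H$,

$$\langle HD\rangle=\tfrac12\Big\langle\sum\nolimits_\Lambda[H(I)-H(I')](u_f-u_e)\Big\rangle.\tag{4}$$

We apply this with $H=Q$ and with $H=D$.

**The choice $H=Q$.** Since $Q(I)-Q(I')=u_f-u_e$,

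$$\langle QD\rangle=\tfrac12\Big\langle\sum\nolimits_\Lambda(u_f-u_e)^2\Big\rangle .$$

Consider two slots whose bases differ by $d$, with $|d|\le\ell/2$. Both lie in $\Lambda$ whenever $u_e\ne u_f$. Let $A(t)=\sum_m\theta(m)\theta(m+t)$, so that $0\le A(t)\le A(0)$ and $A(0)\ge2\ell/3$. Then

$$N\,\overline{(u_f-u_e)^2}=2[A(0)^2-A(d_1)A(d_2)]\ge A(0)\sum_m[\theta(m)-\theta(m+|d|)]^2\ge\frac{|d|^2}3 .$$

The last step keeps only the terms $0\le m\le\ell-|d|$, each equal to $|d|^2/\ell^2$.

Cut the torus into at most $16N/\ell^2$ rectangles with sides between $\ell/4$ and $\ell/2$. At most $3(2t+1)^2$ slots lie within distance $t$ of a given slot. Therefore any $m$ slots satisfy $\sum_{e,f}|e-f|^2\ge cm^3-Cm$. Applying this in each rectangle and using Hölder's inequality, we find for any set of slots $P$

$$\sum_{e,f\in P,\ |e-f|\le\ell/2}|e-f|^2\ \ge\ |P|\Big(c\,\frac{|P|^2\ell^4}{N^2}-C\Big).$$

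Exchanges $(I,e,f)$ correspond one-to-one to networks $J=I-f$ together with an ordered pair of distinct slots in one class of $J$. We sum the last inequality over all classes $P$ of all $J\in\Omega_{B-1}$. The factor $|P|$ then counts the choices of $f$, and $P=U(f)$. This gives

$$\overline{\langle QD\rangle}\ge\frac1N\Big\langle\sum_{f\in I}\Big(c\,\frac{|U(f)|^2\ell^4}{N^2}-C\Big)\Big\rangle\ge c\kappa^2\ell^4-C,$$

where we used the Cauchy–Schwarz inequality and $B\le2N$. Thus

$$\overline{\langle QD\rangle}\ge c\kappa^2\ell^4\qquad\text{for }\ell\ge C/\sqrt\kappa.\tag{5}$$

**The choice $H=D$.** Let $Y(I)$ be the number of quadruples $(e,f,e',f')$ of slots in $\Lambda$ such that $(e',f)$ and $(e,f')$ are exchanges of $I$ but $(e',f')$ is not. We claim that

$$\langle D^2\rangle\le2n^3+\langle Y\rangle.\tag{6}$$

By Eq. (4), $\langle D^2\rangle\le\frac12\langle\sum_\Lambda|D(I)-D(I')|\rangle$. Exchanges that involve $e$ or $f$ contribute at most $4n$ to each difference, and there are at most $n^2$ differences. This accounts for $2n^3$.

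Any other pair $(e',f')$ contributes at most 1, and only if it is an exchange of exactly one of $I$ and $I'$. By the involution, the two possibilities occur equally often on average, which cancels the factor $\frac12$. So suppose that $(e',f')$ is an exchange of $I'$ but not of $I$. The two networks have the same clusters, so $e'$ is locked in $I$, and $f'$ is not inside the set $K(e')$ of $I$. Two conclusions follow.

- The pair $(e',f)$ is an exchange of $I$. Otherwise all bonds of $K(e')$ would survive in $I'-f'$, and $e'$ would be locked there.
- The pair $(e,f')$ is an exchange of $I$. Otherwise both $e$ and $e'$ would be locked in $I-f'$. The stress-free network $I'+e'-f'$ has $B$ bonds and would use only slots locked in a network with $B-1$ bonds, contrary to (R2).

The quadruple is therefore counted by $Y$, which proves Eq. (6).

### D. The sum rule

Put $W(\ell)=\ell^{-6}\,\overline{\langle Y\rangle}$. The Cauchy–Schwarz inequality, with Eqs. (5) and (6), gives

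$$c\kappa^4\ell^8\le\overline{\langle Q^2\rangle}\;\overline{\langle D^2\rangle}\le C\ell^6\,[1+W(\ell)]\;\overline{\langle Q^2\rangle}.$$

Inserting this into Eq. (3), we obtain the sum rule

$$\sum_{C/\sqrt\kappa\,\le\,\ell\,\le\, L/8}\frac1{1+W(\ell)}\le\frac C{\kappa^4}.\tag{7}$$

It remains to see that global exchanges alone cannot produce $Y$. Take a quadruple counted by $Y$. If $I-f'$ percolates, then $(e,f')$ is non-global. If it does not, then $K(e')$, which is still isostatic in $I-f'$, does not percolate, and $(e',f)$ is non-global.

In either case the other two slots can be chosen in at most $n^2$ ways. So $Y$ is at most $2n^2$ times the number of non-global exchanges in $\Lambda$. A pair of slots lies in at most $(4\ell+1)^2$ windows, and in none if its distance exceeds $4\ell$. Hence $W(\ell)\le C\psi(4\ell)$, and Theorem 2 follows. ∎

### E. Stress propagation at the isostatic point

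**Theorem 3.** *Let $B=2N-3$. In every thermodynamic limit, $\psi_\infty(\ell)\ge c\ln\ell$ for all sufficiently large $\ell$.*

The additional ingredient is a rigidity analog of the logarithmic lower bound on the mean stretch of a spanning tree of a grid [19].

*Proof.* The whole network is isostatic, so every slot is locked. Let $w(e)$ be the largest distance from the base of $e$ to a site of $K(e)$.

Fix an origin and an integer $h$ with $8\le h\le L/8$. Consider the frame of unit cells between the squares $|x|=h$ and $|x|=h+1$. We claim that some slot of the frame has $w(e)>h/2$. Suppose not, and cut the frame along $x_2=0$ into upper and lower halves.

With all its slots filled, each half is a chain of triangles joined along sides, and so is rigid. It remains rigid when each slot $e$ is replaced by the rigid set $K(e)$. The union of these sets over each half is therefore isostatic, and neither union wraps around the torus.

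Both unions contain $(h,0)$ and $(-h,0)$. By (R1), their intersection is connected, so it meets the line $x_1=0$. On this line, however, the upper union has $x_2\ge h/2$ and the lower one has $x_2\le-h/2$. This contradiction proves the claim.

As the origin varies, a slot belongs to at most $Ch$ frames. So at least $cN/t$ slots have $w(e)\ge t$, for $4\le t\le L/16$, and these slots are empty. Since $K(e)$ is connected, each of them takes part in at least $\min\{w(e),\ell\}$ exchanges within distance $\ell$. Summing over $t$ shows that there are at least $cN\ln\ell$ exchanges within distance $\ell$, for $8\le\ell\le L/16$.

Let $E_0$ be the set of empty slots with percolating $K(e)$, and $F_0$ the set of bonds whose removal destroys percolation. Every pair in $E_0\times F_0$ is an exchange, since otherwise $K(e)$ would survive in $I-f$. These pairs are exactly the global exchanges. Hence $|E_0||F_0|\le\sum_f|U(f)|$, and $\langle\min(|E_0|,|F_0|)\rangle\le N\sqrt\kappa$. Subtracting the global exchanges within distance $\ell$ gives

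$$\psi(\ell)\ge c\ln\ell-C\ell^2\sqrt\kappa .$$

Pass to a subsequence on which $\kappa$ converges. If the limit is zero, this inequality proves the theorem. If it is positive, Theorem 2 does. ∎

## VI. Comparison with simulations

Brière *et al.* [4] report a percolation probability that grows from zero across the intermediate phase, with percolating clusters containing about 40% of the bonds or more. This is the hypothesis of Theorem 1. Their exponent for rigid clusters in non-percolating networks at $\langle r\rangle=3.97$ is $2.12$, consistent with Eq. (1).

They also find that about 70% of the bonds of the percolating cluster are essential to it, and that a finite fraction of disallowed insertions produce percolating stress. Since $\kappa\ge\langle|E_0||F_0|\rangle/N^2$, this points to $\kappa>0$.

Theorem 2 then accounts for their observation that the mean response grows with system size even when the percolation status is unchanged. For removals, they count bonds that become floppy, whereas we count unlocked slots. The growth in their data is much faster than our logarithmic lower bound.

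## VII. Conclusion

In the equilibrated stress-free model on the triangular lattice, rigidity cannot percolate without criticality. A single bond can be moved across a large isostatic cluster, which tends to randomize the local coordination. Laman's condition forbids random coordination at large scales, and the conflict is resolved by rigid or floppy domains of unbounded size. No tuning of $\langle r\rangle$ enters, which explains why the critical behavior fills a whole phase.

The mechanism is specific to low dimension. In $d$ dimensions, uncorrelated charges would contribute $\ell^{2-d}$ to the analog of Eq. (3). This is summable for $d\ge3$, so the argument says nothing about three-dimensional glasses.

Three questions remain open. First, we have not proved that percolation survives the thermodynamic limit at any $\langle r\rangle<4$. For the connectivity analog, random forests on the square lattice, it does not [20]. Second, our bounds do not give the exact form of the tail or its exponent, and do not exclude macroscopic domains. Third, they do not say whether rigid clusters, floppy inclusions or both carry the divergence.

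## Appendix: Relation between percolation, the response and the domain sizes

Here we prove Theorem 1. We write $J$ for networks in $\Omega_B$ and $I$ for networks in $\Omega_{B+1}$. The quantities $\kappa$ and $W$ refer to $\Omega_{B+1}$, while $\chi$ refers to $\Omega_B$. We may take $L$ large.

**1. Comparing the ensembles.** As in Refs. [3, 4], we count the pairs $I=J+f$ in two ways. With $\gamma=|\Omega_B|/|\Omega_{B+1}|$, any function $\Phi$ satisfies

$$\Big\langle\sum_{f\in I}\Phi(I-f,f)\Big\rangle_{B+1}=\gamma\,\Big\langle\sum_{f\text{ allowed}}\Phi(J,f)\Big\rangle_B .\tag{A1}$$

The full lattice is rigid, so by (R2) the number of allowed slots lies between $2N-3-B\ge cN$ and $3N$. Taking $\Phi=1$ gives $(B+1)/3N\le\gamma\le C$. Taking $\Phi$ to be the indicator that $J$ percolates shows that $I$ percolates with probability at least $p(2N-3-B)/3N\ge c$.

**2. An insertion acts on adjacent inclusions.** Let $f$ be allowed in $J$, let $R$ be the cluster of $J+f$ containing $f$, and let $G$ be a cluster of $J$. We claim that every site of $R\setminus G$ is joined to an end of $f$ by a path in $J$ that avoids $G$.

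If $|R\cap G|\le1$, then $R\setminus G$ contains an end of $f$ and is connected in $J+f$ by (R1). This gives the claim.

If $|R\cap G|\ge2$, then $G\subset R$ by (R1). Suppose that a connected piece $T$ of $R\setminus G$ in $J$ contains no end of $f$. In $J+f$, the number of bonds inside $R$ that touch $T$ is $b(R)-b(R\setminus T)\ge2|T|$. All of them belong to $J$ and lie inside $G\cup T$. Then $G\cup T$ is isostatic in $J$, contradicting the maximality of $G$. This proves the claim.

Every slot in the class of $f$ lies inside $R$ and not inside $G$. So if $J$ percolates, each such slot has an end in the same domain as an end of $f$.

**3. The sum rule in terms of domains.** Take a quadruple counted by $Y(I)$, and put $J=I-f'$. If $J$ percolates, step 2 shows that $e$ and $f'$ have ends in a common domain of $J$. If it does not, then $e'$ and $f$ lie inside $K(e')$, which is contained in a domain of $J$.

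Let $Z(J)$ count, over all domains, the ordered pairs of sites of a domain that are both within distance $2\ell+1$ of $y$. A site is an end of six slots, and the other two slots of the quadruple have at most $n^2$ choices. Equation (A1) gives $\langle Y\rangle_{B+1}\le36\gamma n^2\langle Z\rangle_B$. Averaging over $y$ yields $W(\ell)\le C\chi(5\ell)$, so Eq. (7) becomes

$$\sum_{C/\sqrt\kappa\,\le\, 2^j\,\le\, L/8}\frac1{1+\chi(5\cdot2^j)}\le\frac C{\kappa^4}.\tag{A2}$$

It remains to bound $\kappa$ from below. Fix an integer $\ell\le\sqrt\alpha L/4$, put $M=1+\chi(\ell)$, and assume in steps 4 and 5 that

$$M^2\le c_1\ell,\tag{A3}$$

where $c_1$ is a sufficiently small constant.

**4. Many bonds are essential.** Call a bond $f$ *red* if $I$ percolates and $I-f$ does not. Let $\rho N$ be the mean number of red bonds.

Let $R$ be a percolating cluster of $I$, and let $h\le\ell$ be a positive integer. For each $x\in R$, choose $x'\in R$ at distance at least $2\ell$, which is possible because $|R|\ge\alpha N$. Choose a path from $x$ to $x'$ inside the smallest isostatic set containing both, and pair $x$ with each of its first $h$ bonds. By step 1, the mean number of pairs $(x,f)$ is at least $cNh$. Each bond occurs in at most $Ch^2$ pairs.

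For such a pair, no cluster of $J=I-f$ contains both $x$ and $x'$. If $J$ percolates, one of the two sites therefore lies outside its chosen percolating cluster. By step 2, one of the following holds.

- The bond $f$ is red. The mean number of these pairs is at most $Ch^2\rho N$.
- The site $x$ shares a domain of $J$ with an end of $f$, at distance at most $h$. By Eq. (A1), the mean number of these pairs is at most $6\gamma N\chi(h)$.
- The site $x'$ shares a domain with an end of $f$. This domain is connected and reaches distance $\ell$ from that end, so it has at least $\ell$ sites within that distance. The mean number of such bonds is at most $6\gamma N\chi(\ell)/\ell$.

Altogether,

$$ch\le C\,(h^2\rho+M+h^2M/\ell).$$

Take $h=\lceil C_1M\rceil$, with $C_1$ large enough to absorb the term $CM$. For small $c_1$, Eq. (A3) ensures $h\le\ell$ and gives

$$\rho\ge c/M .$$

**5. The response is macroscopic.** Call a class of a non-percolating $J$ *decisive* if filling one of its slots creates percolation. Let there be $t$ decisive classes, containing $m$ slots in all, and set $t=m=0$ if $J$ percolates. By Eq. (A1), $\gamma\langle m\rangle_B=\rho N$.

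Choose a slot $f_i$ in each decisive class, and let $R_i$ be the percolating cluster it creates. For $i\ne j$, the network $J+f_i+f_j$ is stress-free, and $R_i$ and $R_j$ are isostatic in it. The bond $f_j$ is not inside $R_i$, nor is $f_i$ inside $R_j$, since this would violate Laman's count. By (R1), $R_i\cap R_j$ is isostatic in $J$ itself whenever it has at least two sites.

Put $t_0=\lceil2/\alpha\rceil$. If $t\ge t_0$, inclusion–exclusion gives

$$\sum_{i<j\le t_0}|R_i\cap R_j|\ge t_0\alpha N-N\ge N .$$

Then $J$ has a domain of at least $2N/t_0^2$ sites. Cutting the torus into rectangles with sides of order $\ell$ and using the Cauchy–Schwarz inequality, we see that this domain contains at least $cN\ell^2$ pairs within distance $\ell$. So the event $t\ge t_0$ has probability at most $CM/\ell^2$.

Since $m\le3N$, Eq. (A3) and step 4 give $\gamma\langle m\,\mathbf 1_{t<t_0}\rangle_B\ge cN/M$. Using Eq. (A1) and the Cauchy–Schwarz inequality,

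$$\kappa N^2=\gamma\Big\langle\sum_{\text{classes }P}|P|^2\Big\rangle_B\ge\frac{\gamma}{t_0}\,\langle m^2\,\mathbf 1_{t<t_0}\rangle_B\ge\frac{\big(\gamma\langle m\,\mathbf 1_{t<t_0}\rangle_B\big)^2}{\gamma t_0}.$$

As $\gamma\le C$, we conclude that Eq. (A3) implies

$$\kappa\ge c/M^2.\tag{A4}$$

**6. Proof of Theorem 1.** For part (a), monotonicity of $\chi$ allows us to assume $\ell\le\sqrt\alpha L/4$. If Eq. (A3) fails, then $M>\sqrt{c_1\ell}$, which is stronger than required. If it holds, insert Eq. (A4) into Eq. (A2) and keep the terms with $CM\le2^j\le\ell/5$. For large $\ell$ there are at least $c\ln\ell$ of them, and each is at least $1/M$. Hence $M^9\ge c\ln\ell$.

For part (b), if $[1+\chi_\infty(\ell)]^2\ge c_1\ell$ for all $\ell$, the series converges. Otherwise Eq. (A3) holds at some fixed $\ell$ for all large $L$ in the sequence, and Eq. (A4) bounds $\kappa$ away from zero. Each finite partial sum in Eq. (A2) then passes to the limit with a uniform bound. Since $\chi_\infty(5\cdot2^j)\le\chi_\infty(2^{j+3})$, the series in part (b) converges. ∎
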